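# Exact minimax risk for linear functionals in nonparametric boundary models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson point process is observed above the graph of an unknown function $g$, and $\int gw$ is to be estimated. For Hölder balls of any smoothness $\beta>0$, in any dimension and for any $w\in L^2$, we prove that the minimax mean squared error has an exact asymptotic constant. This constant is attained by exactly unbiased estimators.

For $\beta\le1$ we compute it in closed form. The bias-corrected maximum-likelihood estimator of Reiß and Selk, known to be best among unbiased estimators, is then asymptotically minimax among all estimators. The same holds for monotone boundaries. For $\beta>1$ no uniformly best unbiased estimator exists.

*Key words and phrases:* frontier estimation, Poisson point process, sharp minimax constant, UMVU, compound decision problem, monotone boundary.

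## 1 Introduction

In Gaussian white noise, a linear functional $\int gw$ of the signal has an estimator that is efficient in two senses. The integral of $w$ against the observation has uniformly minimum variance among unbiased estimators (UMVU), and it is minimax over $L^2$ among all estimators. We ask how these properties are related when $g$ is the boundary of the support of the data.

Let $Q=[0,1]^d$. We observe a Poisson point process (PPP) $(X_i,Y_i)_{i\ge1}$ on $Q\times\mathbb R$ with intensity function $n\mathbf 1(y\ge g(x))$. We call it a sample of intensity $n>0$ and denote its law by $P_g$. The target is $\theta=\int_Qgw$ with $w\in L^2(Q)$. Write $\beta=k+\alpha$ with $k\in\mathbb N_0$ and $\alpha\in(0,1]$. Using Euclidean norms, put
$$[g]=\sup_{x\ne x'}\frac{|D^kg(x)-D^kg(x')|}{|x-x'|^\alpha},\qquad \mathcal C^\beta(R)=\{g\in C^k(Q):[g]\le R\}.$$
Define
$$\mathcal R_n(R,w)=\inf_{\hat\theta}\sup_{g\in\mathcal C^\beta(R)}E_g[(\hat\theta-\theta)^2],\qquad r_n=n^{-(2\beta+d)/(\beta+d)}.$$
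Let $\mathcal U_n(R,w)\ge\mathcal R_n(R,w)$ be the same infimum over estimators that are unbiased on all of $\mathcal C^\beta(R)$.

For $d=1$ and $\beta\le1$, Reiß and Selk [9] constructed a UMVU estimator and proved that its worst-case variance and $\mathcal R_n$ both have order $r_n$. This leaves open whether a biased estimator can gain a constant factor. Their method also does not cover $\beta>1$, as they point out.

We prove in Theorem 3.1 that for all $\beta,R>0$, $d\ge1$ and $w\in L^2(Q)$,
$$\lim_{n\to\infty}\frac{\mathcal R_n(R,w)}{r_n}=\lim_{n\to\infty}\frac{\mathcal U_n(R,w)}{r_n}=c_{\beta,d}\,R^{d/(\beta+d)}\|w\|_2^2,\tag{1.1}$$
with $c_{\beta,d}\in(0,\infty)$. For $\beta\le1$, with $\kappa_d$ the volume of the unit ball,
$$c_{\beta,d}=\Gamma\Big(\frac{2\beta+d}{\beta+d}\Big)\Big(\frac{\beta+d}{\beta\kappa_d}\Big)^{\beta/(\beta+d)}.\tag{1.2}$$
For instance, the minimax risk for Lipschitz curves is asymptotically $\frac12\sqrt{\pi R}\,\|w\|_2^2n^{-3/2}$. For $\beta>1$ we characterise the constant variationally.

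The reason behind (1.1) is that the problem splits into many small blocks. A bias on one block can be reproduced on many others, and biases accumulate faster than standard deviations. Making this precise requires joining hypotheses across blocks with almost no increase of the Hölder constant. It also requires exact unbiasedness without a sure upper bound for $g$, on which the construction in [9] relies.

The rate goes back to Korostelev and Tsybakov [5] and Gayraud [2], whose estimator also uses sample splitting. Reiß and Wahl [10] extended [9] to nonlinear functionals, again for $\beta\le1$. Their upper bound has constant $2c_{\beta,1}$, and their lower bound has an unspecified constant. Baldin and Reiß [1] treat the volume of convex bodies. Last and Molchanov [6] develop a general theory of unbiased hull estimators with normal approximation. Reiß and Schmidt-Hieber [8] prove Bernstein–von Mises theorems for $\int g$. Exact asymptotics are available for recovering a monotone boundary in Hausdorff distance [4], but we know of no earlier exact minimax constant for $\theta$ over these classes. Our lower bound rests on the observation of Zhang [12] that Robbins' unbiased "$u,v$" estimators of sums are efficient in mixture models. Yi and You [11] recently used this idea for the missing mass.

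Section 2 constructs an unbiased rate-optimal estimator for every $\beta$, and Section 3 proves (1.1). Section 4 treats the maximum-likelihood estimator (MLE) for Hölder and monotone boundaries and shows that UMVU estimation stops at $\beta=1$. Section 5 discusses limitations. Two technical lemmas and one proof are in the Appendix.

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_p$ for the $L^p$-norm on $Q$. Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $\beta$ and $d$. The polynomials of degree at most $k$ are denoted by $\mathcal P$.

## 2 Unbiased rate-optimal estimation

### 2.1 Splitting, scaling and blocks

For bounded measurable $f\ge g$ we have the standard formula
$$\frac{dP_f}{dP_g}=e^{n\int(f-g)}\,\mathbf 1\big(Y_i\ge f(X_i)\text{ for all }i\big).\tag{2.1}$$
Assigning points at random to groups splits a sample into independent samples whose intensities sum to $n$. Randomisation can be averaged out without changing the bias or increasing the risk. In particular, $\mathcal R_n$ and $\mathcal U_n$ are non-increasing in $n$.

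Subtracting a known function from the heights $Y_i$ subtracts it from the boundary. Dividing the heights by $R$ gives
$$\mathcal R_n(R,w)=R^2\mathcal R_{nR}(1,w),\qquad\mathcal U_n(R,w)=R^2\mathcal U_{nR}(1,w).\tag{2.2}$$
We therefore work mostly with $\mathcal C:=\mathcal C^\beta(1)$.

Partition $Q$ into $m^d$ cubes $B=x_B+hQ$ with $h=1/m$. After rescaling, the points above the cubes form independent samples with boundaries and intensity
$$g_B(u)=h^{-\beta}g(x_B+hu),\qquad\lambda=nh^{\beta+d}.$$
If $g\in\mathcal C$, then $g_B\in\mathcal C$. Moreover,
$$\int_Bgw=h^{\beta+d}\int_Qg_B(u)w(x_B+hu)\,du,\qquad h^{2\beta+d}=r_n/r_\lambda.\tag{2.3}$$

### 2.2 A pilot estimator and a cut-off statistic

**Lemma 2.1.** *For $\delta\in(0,1]$ there are a countable $\delta$-dense set $\mathcal N\subset\mathcal C$ that is finite modulo $\mathcal P$, an $\mathcal N$-valued statistic $\hat p$, and $K<\infty$ such that*
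$$P_g(\|\hat p-g\|>\delta+s)\le Ke^{-ns/K}\qquad(g\in\mathcal C,\ s\ge0,\ n>0).$$

*Proof.* Take the cells $J_1,\dots,J_N$ and the constant $C_\eta\ge1$ of Lemma 6.1 for $\eta=\delta/4$. Put $\delta'=\delta/(6C_\eta)$. By Arzelà–Ascoli, the elements of $\mathcal C$ with vanishing Taylor polynomial at $0$ have a finite $\delta'/2$-net. Adding the elements of $\mathcal P$ with rational coefficients gives a $\delta'$-dense set $\mathcal N$.

Call $p\in\mathcal N$ feasible if $p(X_i)\le Y_i$ for all $i$. Approximating $g-\delta'$ yields a feasible $p$ with $\int p\ge\int g-2\delta'$. Every feasible $p$ satisfies
$$\inf_{J_j}(p-g)\le E_j:=\min_{X_i\in J_j}(Y_i-g(X_i)),$$
and $E_j$ is exponential with rate $n/N$. If also $\int p\ge\int g-3\delta'$, Lemma 6.1(c) gives
$$\|p-g\|\le\delta+C_\eta\max_jE_j.$$
Hence the supremum of $\int p$ over feasible $p$ is finite. Let $\hat p$ be the first feasible element, in a fixed enumeration, whose integral is within $\delta'$ of this supremum. The last display applies to $\hat p$. ∎

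A test of the pilot would err with positive probability and leave a bias. We use instead a signed statistic whose mean is exactly one near the pilot and exactly zero far from it.

**Lemma 2.2.** *For $t_0\in(0,1]$ there is $N$ with the following property. For $p\in\mathcal C$, $t\ge t_0$ and $n>0$, some statistic $Z$ of the points with $|Y_i-p(X_i)|\le2t$ satisfies, for all $g\in\mathcal C$,*
$$0\le E_gZ\le1,\qquad\operatorname{Var}_gZ\le\Big(1+\frac{2N}{nt}\Big)^N-1,\qquad E_gZ=\begin{cases}1,&\|g-p\|\le t,\\0,&\|g-p\|>5t.\end{cases}$$

*Proof.* Take the cells of Lemma 6.1 for $\eta=t_0/2$. With $\varphi=\mathbf 1_{(1,2]}-\mathbf 1_{(-2,-1]}$, set
$$Z=\prod_{j=1}^NZ_j,\qquad Z_j=\frac N{nt}\sum_{X_i\in J_j}\varphi\Big(\frac{Y_i-p(X_i)}t\Big).$$
The $Z_j$ are independent, with variance at most $2N/(nt)$ and mean
$$E_gZ_j=N\int_{J_j}\min\big(1,(2-|g-p|/t)_+\big)\in[0,1].$$
This proves everything except the last case. If $E_gZ\ne0$, then $\inf_{J_j}|g-p|\le2t$ for all $j$. Lemma 6.1(b) then gives $\|g-p\|\le t_0+4t\le5t$. ∎

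### 2.3 The block-wise estimator

**Theorem 2.3.** *For all $\beta>0$, $d\ge1$, $w\in L^2(Q)$ and $nR\ge4$,*
$$\mathcal U_n(R,w)\lesssim R^{d/(\beta+d)}\|w\|_2^2\,r_n.$$

*Proof.* Let $R=1$ and first $n=4$. Split the data into four samples of intensity one. Condition on the pilot $p$ computed from the first with $\delta=1$, and put $f=g-p$. For $t_l=2^l$, $l\ge0$, compute from the second sample
$$S_l=\int(p+5t_l)w-\sum_iw(X_i)\mathbf 1\big(|Y_i-p(X_i)|\le5t_l\big).$$
Its mean is $\int(p+f_l)w$, where $f_l$ is $f$ truncated at $\pm5t_l$. Its variance is at most $10t_l\|w\|_2^2$. Let $Z^{(l)}$ and $\tilde Z^{(l)}$ be the statistics of Lemma 2.2 with $t_0=1$ and $t=t_l$, computed from the last two samples. Define
$$S=S_0+\sum_{l\ge0}(S_{l+1}-S_l)(1-Z^{(l)})(1-\tilde Z^{(l)}).$$

If $t_l\ge\|f\|$, the three factors are centred and independent, so the $l$-th term has $L^2$-norm $O(t_l^{-1/2}\|w\|_2)$. Otherwise its norm is $O(t_l\|w\|_2)$. Thus the series converges almost surely and in $L^2$, and
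$$E_g[(S-\theta)^2\mid p]\lesssim(1+\|f\|)^2\|w\|_2^2.$$
For each $l$, either $\|f\|\le5t_l$ and $S_{l+1}-S_l$ is centred, or both cut-off statistics are centred. In both cases the $l$-th term has the same mean as $S_{l+1}-S_l$. The means telescope to $E_g[S\mid p]=\theta$. Lemma 2.1 now gives $\operatorname{Var}_gS\lesssim\|w\|_2^2$.

For $n\ge4$, take $m=\lfloor(n/4)^{1/(\beta+d)}\rfloor$, thin the sample so that $\lambda=4$, and use $S$ on each block. By (2.3) and independence, the variance of the sum is $O(h^{2\beta+d}\|w\|_2^2)=O(r_n\|w\|_2^2)$. ∎

The telescoping series resembles the debiasing device of Rhee and Glynn [7]. Here the cut-off statistics make it converge.

## 3 The exact asymptotic risk

**Theorem 3.1.** *For every $\beta>0$ and $d\ge1$, the number*
$$c_{\beta,d}:=\inf_{n>0}\ \mathcal U_n(1,1)/r_n$$
*is positive and finite, and (1.1) holds for all $R>0$ and $w\in L^2(Q)$.*

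For a set $F$ of bounded measurable boundaries, write
$$v_n(F)=\inf\Big\{\sup_{f\in F}\operatorname{Var}_fT:\ E_fT=\int f\text{ for all }f\in F\Big\}.$$
We shall bound $\mathcal R_n$ from below and $\mathcal U_n$ from above by the same sums of such quantities.

### 3.1 A lower bound for sums

The following is a weighted minimax form of the information bound in [12]. Its proof uses the van Trees argument, see [3].

**Proposition 3.2.** *Fix $\lambda>0$ and a finite collection of finite sets of bounded measurable boundaries. Let $F_1,\dots,F_M$ belong to this collection and let $|w_i|\le1$. Observe $M$ independent samples of intensity $\lambda$ with boundaries $f_i\in F_i$. Then, uniformly in $(F_i)$ and $(w_i)$,*
$$\inf_{\hat\theta}\max_{(f_i)}E\Big[\Big(\hat\theta-\sum_iw_i\int f_i\Big)^2\Big]\ge\sum_iw_i^2v_\lambda(F_i)-o(M).$$

*Proof.* Fix $\eta>0$. Constants may depend on $\eta$, $\lambda$ and the collection.

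Consider first one set $F$, and put $\vartheta_f=\int f$. The vectors that dominate $(\operatorname{Var}_fT)_{f\in F}$ for some unbiased $T$ form a convex set disjoint from $(-\infty,v_\lambda(F))^F$. Separate these two sets, and mix the resulting probability vector slightly with the uniform one. This gives a strictly positive prior $\mu$ with
$$\sum_f\mu_f\operatorname{Var}_fT\ge v_\lambda(F)-\eta\quad\text{for all unbiased }T.$$

Let $P=\sum_f\mu_fP_f$ and $\ell_f=dP_f/dP\le1/\mu_f$. The posterior mean is $\bar\vartheta=\sum_f\mu_f\vartheta_f\ell_f$. Denote its Bayes risk by $b$. Unbiasedness means $E[T\ell_f]=\vartheta_f$ for all $f$, so projection in $L^2(P)$ provides an unbiased $T$ in the span of the $\ell_f$. Write
$$s=T-\bar\vartheta=\sum_f\nu_f\ell_f,\qquad I=E[s^2].$$
Then
$$b+I\ge v_\lambda(F)-\eta,\qquad\sum_f\nu_f=E[s]=0,\qquad\sum_f\nu_f\vartheta_f=E[Ts].\tag{3.1}$$

For small $|\tau|$, the vector $\mu+\tau\nu$ is again a prior. Under it the data have $P$-density $1+\tau s$, and the posterior mean is
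$$\bar\vartheta_\tau=\frac{\sum_f(\mu_f+\tau\nu_f)\vartheta_f\ell_f}{1+\tau s}.$$
At $\tau=0$, the mean of $\partial_\tau\bar\vartheta_\tau$ is $E[Ts]-E[\bar\vartheta s]=I$. All variables involved are bounded. So under $\mu+\tau\nu$ the Bayes risk is $b+O(|\tau|)$, while the mean of $\partial_\tau\bar\vartheta_\tau$ and the Fisher information for $\tau$ both equal $I+O(|\tau|)$.

Now draw $\tau$ from the density $\delta^{-1}\cos^2(\pi\tau/(2\delta))$ on $[-\delta,\delta]$, where $\delta=M^{-1/3}$. Its Fisher information is $\pi^2/\delta^2$. Given $\tau$, draw the $f_i$ independently from $\mu_i+\tau w_i\nu_i$, where the index $i$ refers to $F_i$. Let $\bar\theta$ be the conditional mean of $\theta=\sum_iw_i\int f_i$ given $\tau$ and the data. For any estimator of finite risk,
$$E[(\hat\theta-\theta)^2]=\sum_iw_i^2b_i+O(M\delta)+E[(\hat\theta-\bar\theta)^2].$$
Let $\Psi$ be the $\tau$-derivative of the logarithm of the joint density of $\tau$ and the data. Additivity of Fisher information and integration by parts in $\tau$ give
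$$E[\Psi^2]=\sum_iw_i^2I_i+O(M\delta+\delta^{-2}),$$
$$E[(\hat\theta-\bar\theta)\Psi]=E[\partial_\tau\bar\theta]=\sum_iw_i^2I_i+O(M\delta).$$
Since $(\hat\theta-\bar\theta)^2\ge2(\hat\theta-\bar\theta)\Psi-\Psi^2$, the Bayes risk is at least $\sum_iw_i^2(b_i+I_i)-O(M^{2/3})$. Apply (3.1) and let $\eta\downarrow0$. ∎

### 3.2 Local experiments

Fix $\varepsilon\in(0,1)$ and $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\|1-\chi\|_2\le\varepsilon$. Convexity of $\mathcal C$ allows us to vary a boundary independently on all blocks.

**Lemma 3.3.** *There is $\rho\in(0,1]$ such that the following holds for every $m$. Let $g\in\mathcal C$, and for each block let $\gamma_B\in\mathcal C$ satisfy $\|\gamma_B-g_B\|\le2\rho$. Then the function $\tilde g$ given by*
$$\tilde g_B=g_B+\chi(\gamma_B-g_B)$$
*belongs to $\mathcal C^\beta(1+\varepsilon)$.*

*Proof.* Rescale the blocks to unit size, and put $f=\gamma_B-g_B$ on each of them. Since $[f]\le2$, Lemma 6.1(a) gives $\max_{j\le k}\|D^jf\|\le\eta(\rho)$, where $\eta(\rho)\to0$ as $\rho\to0$. By the Leibniz rule, $e=D^k(\chi f)-\chi D^kf$ has Lipschitz constant at most $C_\chi\eta(\rho)$.

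For $x,x'$ in one block, write $\Delta a=a(x)-a(x')$. Then
$$\Delta D^k\tilde g_B=(1-\chi(x))\Delta D^kg_B+\chi(x)\Delta D^k\gamma_B+(\Delta\chi)D^kf(x')+\Delta e.$$
This has norm at most $(1+C'_\chi\eta(\rho))|x-x'|^\alpha$.

Now let $x,x'$ lie in different blocks. Either $D^k(\chi f)$ vanishes at both points, or $|x-x'|\ge\operatorname{dist}(\operatorname{supp}\chi,\partial Q)$. So the increment of $D^k(\chi f)$ is at most $C''_\chi\eta(\rho)|x-x'|^\alpha$. It remains to choose $\rho$ small. ∎

For $p\in\mathcal C$ define
$$\mathcal D(p)=\{\chi(g-p):g\in\mathcal C,\ \|g-p\|\le\rho\},\qquad V_n(p)=v_n(\mathcal D(p)).$$
Both depend on $p$ only modulo $\mathcal P$. An estimator attaining $V_n(p)$ comes with no guarantee outside $\mathcal D(p)$. We modify it so that its second moment is bounded everywhere.

**Lemma 3.4.** *There are $t\in(0,\rho]$ and $K<\infty$ such that, for all $p\in\mathcal C$ and $n\ge1$, some statistic $T_p$ has the following properties for $g\in\mathcal C$.*

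1. *$E_g[T_p^2]\le K$.*
2. *If $\|g-p\|\le t$, then $E_gT_p=\int\chi(g-p)$ and $(\operatorname{Var}_gT_p)^{1/2}\le V_n(p)^{1/2}+Ke^{-nt/2}$.*

*Proof.* Put $f=g-p$. We can simulate a sample with boundary $\chi f$ from the data. Retain each point with probability $\chi(X_i)$ and replace its height by $\chi(X_i)(Y_i-p(X_i))$. Then add an independent PPP of intensity $n$ on $\{\chi=0\}\times[0,\infty)$. The thinning compensates for the compression, so the result has law $P_{\chi f}$.

The set $\mathcal D(p)$ has the smallest element $-\rho\chi$. Apply the estimator of Lemma 6.2 to the simulated sample and average out the randomisation. We obtain $T$ with
$$E_gT=\int\chi f,\qquad\operatorname{Var}_gT\le V_n(p)\le2,\qquad E_g[T^2]\le3\qquad\text{if }\|f\|\le\rho.\tag{3.2}$$

By Lemma 6.1(c), there are cells $J_1,\dots,J_N$ and $s\in(0,\rho]$, independent of $p$ and $g$, such that
$$\max_j\inf_{J_j}f\le s\quad\text{and}\quad\int f\ge-s\qquad\Longrightarrow\qquad\|f\|\le\rho.\tag{3.3}$$
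Put $t=s/(3N+1)$ and measure heights relative to $p$. Let $A$ be the event that every box $J_j\times(t,s]$ contains a point. Let $A_0$ be the event that no point has height below $-t$. Let $\mathcal G$ be generated by the points with heights in $[-t,t]$. Define
$$T_p=T\mathbf 1_{A\cap A_0}+H,\qquad H=E_{p-t}[T\mathbf 1_{A^c}\mid\mathcal G].$$

If $\|f\|\le t$, then $P_g(A^c)\le Ne^{-3nt}$. The event $A$ is independent of $\mathcal G$. For every $g$, the restriction of $P_g$ to $\mathcal G$ has density at most $e^{2nt}$ with respect to that of $P_{p-t}$. The conditional Cauchy–Schwarz inequality therefore gives
$$E_g[H^2]\le e^{2nt}P_{p-t}(A^c)E_{p-t}[T^2]\le3Ne^{-nt}\quad\text{for all }g.\tag{3.4}$$

For (2), let $\|f\|\le t$. Then $P_g(A_0)=1$, and $dP_g/dP_{p-t}$ is $\mathcal G$-measurable. Hence $E_gH=E_g[T\mathbf 1_{A^c}]$ and $E_gT_p=E_gT$. The variance bound follows from (3.2), (3.4) and
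$$T_p-E_gT=(T-E_gT)\mathbf 1_A-(E_gT)\mathbf 1_{A^c}+H.$$

For (1), by (3.2) and (3.4) it remains to bound $E_g[T^2\mathbf 1_{A\cap A_0}]$ when $\|f\|>\rho$ and $P_g(A)>0$. In that case $\inf_{J_j}f\le s$ for all $j$, so (3.3) forces $\int f<-s\le-t$. Conditioning on $A_0$ and using (2.1), we get
$$E_g[T^2\mathbf 1_{A_0}]=e^{-n\int(f+t)_-}E_{g\vee(p-t)}[T^2]\le e^{n\int(f+t)}E_{p-t}[T^2]\le3.\qquad∎$$

Let $\mathcal N$ be the set from Lemma 2.1 for $\delta=t/10$, and put
$$W_n(g)=\max\{V_n(p):p\in\mathcal N,\ \|p-g\|\le\rho\}.$$

**Proposition 3.5.** *For all sufficiently large $n$ there is an estimator $\hat\theta$ of $\int g$, based on a sample of intensity $(1+\varepsilon)n$, that is unbiased on $\mathcal C$ and satisfies*
$$\operatorname{Var}_g\hat\theta\le(1+2\varepsilon)W_n(g)+O(\varepsilon r_n),\qquad g\in\mathcal C.$$

*Proof.* Split off two samples of intensity $\varepsilon n/2$. Compute the pilot $p$ from the first. From the second compute the statistic $Z$ of Lemma 2.2, with centre $p$ and level $t/5$. From the remaining sample compute $T_p$ and the estimators $S(\chi)$, $S(1-\chi)$ of Theorem 2.3 for the weights $\chi$, $1-\chi$. Set
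$$\hat\theta=S(1-\chi)+Z\Big(T_p+\int\chi p\Big)+(1-Z)S(\chi).$$
Put $f=g-p$ and let $e(\cdot)$ be the error of $S(\cdot)$. Then
$$\hat\theta-\int g=e(1-\chi)+Z\Big(T_p-\int\chi f\Big)+(1-Z)e(\chi).$$

Condition on $p$, so that $Z$ is independent of the other factors. The first and third terms are centred. So is the second: if $\|f\|\le t$ the bracket is centred, and otherwise $Z$ is. Thus $\hat\theta$ is unbiased.

If $\|f\|\le t/5$, then $Z\to1$ in $L^2$, uniformly in $p$ and $g$. For large $n$ the conditional $L^2$-norm of the error is therefore at most
$$(1+o(1))W_n(g)^{1/2}+O(\varepsilon r_n^{1/2}).$$
Square this using $(a+b)^2\le(1+\varepsilon)a^2+2b^2/\varepsilon$.

If $\|f\|>t/5$, Lemma 3.4(1) bounds the conditional risk by $K'(1+\|f\|)^2$, with $K'$ independent of $n,p,g$. By Lemma 2.1, this event makes an exponentially small contribution, uniformly in $g$. ∎

### 3.3 Proof of Theorem 3.1

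Write $c=c_{\beta,d}$, which is finite by Theorem 2.3. By (2.2) it suffices to prove (1.1) for $R=1$.

As functions of $w$, both $(\mathcal R_n/r_n)^{1/2}$ and $(\mathcal U_n/r_n)^{1/2}$ are seminorms. By Theorem 2.3 they are $O(\|w\|_2)$ for $R\in[1,2]$ and $n\ge4$. We may therefore assume that $w$ is continuous with $|w|\le1$. As $m\to\infty$, we may also replace $w$ by the step function with value $w(x_B)$ on $B$. By monotonicity in $n$, it suffices to consider $n=\lambda m^{\beta+d}$ for a fixed $\lambda$ of our choice.

*Upper bound.* Use a nearly optimal unbiased estimator on each block. By (2.3),
$$\limsup_n\mathcal U_n(1,w)/r_n\le\|w\|_2^2\,\mathcal U_\lambda(1,1)/r_\lambda.$$
Taking the infimum over $\lambda$ and using (2.2) gives
$$\limsup_n\mathcal U_n(R,w)/r_n\le cR^{d/(\beta+d)}\|w\|_2^2.\tag{3.5}$$

*Lower bound.* Fix $\varepsilon$, and fix $\lambda$ so large that Proposition 3.5 applies with $\lambda$ in place of $n$. Define
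$$\Sigma_m(w)=\max_{g\in\mathcal C}\ \frac1{m^dr_\lambda}\sum_Bw(x_B)^2W_\lambda(g_B).$$
The maximum exists because $W_\lambda$ takes finitely many values. Using Proposition 3.5 on each block gives
$$c\,r_{(1+\varepsilon)n}\le\mathcal U_{(1+\varepsilon)n}(1,1)\le r_n\big((1+2\varepsilon)\Sigma_m(1)+O(\varepsilon)\big).$$
Consequently,
$$\Sigma_m(1)\ge c-O(\varepsilon).\tag{3.6}$$

Let $g$ attain $\Sigma_m(w)$, and let $p_B\in\mathcal N$ attain $W_\lambda(g_B)$. Given $\eta>0$, Lemma 6.2 provides finite sets $F_B\subset\mathcal D(p_B)$ with $v_\lambda(F_B)\ge V_\lambda(p_B)-\eta$. Since $\mathcal N$ is finite modulo $\mathcal P$, they can be taken from a finite collection independent of $m$. By Lemma 3.3, every function of the form
$$\tilde g_B=g_B+\chi(p_B-g_B)+f_B,\qquad f_B\in F_B,$$
lies in $\mathcal C^\beta(1+\varepsilon)$. In this submodel the first two summands are known and can be subtracted from the data. Proposition 3.2 and (2.3) now give, since $\eta$ is arbitrary,
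$$\mathcal R_n(1+\varepsilon,w)/r_n\ge\Sigma_m(w)-o(1).\tag{3.7}$$

Apply (3.5) and (3.7) to the complementary weight $\bar w=\sqrt{1-w^2}$. This shows
$$\limsup_m\Sigma_m(\bar w)\le(1+\varepsilon)c(1-\|w\|_2^2).$$
Since $\Sigma_m(1)\le\Sigma_m(w)+\Sigma_m(\bar w)$, inequality (3.6) yields
$$\liminf_m\Sigma_m(w)\ge c\|w\|_2^2-O(\varepsilon).$$
Insert this in (3.7). By (2.2) and monotonicity, $\mathcal R_n(1+\varepsilon,w)\le(1+\varepsilon)^2\mathcal R_n(1,w)$. Letting $\varepsilon\downarrow0$ proves $\liminf_n\mathcal R_n(1,w)/r_n\ge c\|w\|_2^2$.

*Positivity.* Every $\mathcal D(p)$ contains $0$ and $\rho\chi$. So (3.5) and (3.7) imply $(1+\varepsilon)c\ge v_\lambda(\{0,\rho\chi\})/r_\lambda$. The infimum defining $v_\lambda$ is attained by Lemma 6.2. It cannot be zero, because $P_{\rho\chi}\ll P_0$ and $\int\rho\chi>0$. ∎

## 4 Efficiency of the nonparametric MLE

### 4.1 Hölder boundaries

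For $\beta\le1$, the MLE over $\mathcal C^\beta(R)$ is $\hat g(x)=\min_i(Y_i+R|x-X_i|^\beta)$. We shall also need, for $d=1$, the class $\mathcal M_0$ of non-decreasing functions $[0,1]\to[0,1]$. Its MLE is $\hat g(x)=1\wedge\min_{X_i\ge x}Y_i$. In both cases put
$$\hat\theta^{MLE}=\int\hat gw-\frac1n\sum_i\mathbf 1(\hat g(X_i)=Y_i)\,w(X_i).\tag{4.1}$$
The next result and its proof are essentially those of [9]. We recall the argument to cover $d>1$ and $\mathcal M_0$.

**Proposition 4.1.** *Over either class, $\hat\theta^{MLE}$ is UMVU, with*
$$\operatorname{Var}_g\hat\theta^{MLE}=\frac1n\int E_g[\hat g-g]\,w^2.\tag{4.2}$$

*Proof.* The indicator $\mathbf 1(y\le\hat g(x))$ is left-continuous in $y$ and determined by the points with $Y_i<y$. Hence $n(\theta-\hat\theta^{MLE})$ is the integral of the predictable function $w(x)\mathbf 1(y\le\hat g(x))$ against the compensated PPP. This gives unbiasedness and (4.2).

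For $f\ge g$ in the class, $dP_f/dP_g$ is a multiple of $\mathbf 1(\hat g\ge f)$. These events are stable under intersection, since the class is stable under maxima. They generate $\sigma(\hat g)$ up to null sets: take $f=g\vee(y-R|\cdot-x|^\beta)$ or $f=g\vee y\mathbf 1_{[x,1]}$, respectively. So every unbiased estimator of zero in $L^2(P_g)$ is orthogonal to all square-integrable functions of $\hat g$.

The estimator (4.1) is such a function, because the points it counts are almost surely the local minima, respectively the jump points, of $\hat g$. It therefore has minimal variance. ∎

**Theorem 4.2.** *For $\beta\le1$, the constant $c_{\beta,d}$ is given by (1.2). For every nonzero $w\in L^2(Q)$,*
$$\sup_{g\in\mathcal C^\beta(R)}E_g[(\hat\theta^{MLE}-\theta)^2]=(1+o(1))\,\mathcal R_n(R,w).$$

*Proof.* The left-hand side equals $\mathcal U_n(R,w)$ by Proposition 4.1, so the second claim follows from Theorem 3.1. To find the constant, take $R=1$ and $w=1$. We show that constant boundaries are asymptotically least favourable. We have
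$$P_g(\hat g(x)>y)=\exp\Big(-n\int_Q\big(y-|\xi-x|^\beta-g(\xi)\big)_+d\xi\Big).\tag{4.3}$$
Let $q_x(a)$ be the $(1-e^{-a})$-quantile of $\hat g(x)$, so that $E_g\hat g(x)=\int_0^\infty q_x(a)e^{-a}da$. Define $\sigma=\sigma(a)$ by
$$a=n\int_{|u|\le\sigma}(\sigma^\beta-|u|^\beta)\,du=\frac{n\beta\kappa_d}{\beta+d}\,\sigma^{\beta+d}.$$

For $x\in Q_\sigma:=[\sigma,1-\sigma]^d$, let $\bar g_\sigma(x)$ be the average of $g$ over the ball of radius $\sigma$ around $x$. Restrict the integral in (4.3) to this ball and drop the positive part. This gives
$$q_x(a)\le\bar g_\sigma(x)+\sigma^\beta,$$
with equality for $g=0$. For arbitrary $x\in Q$, the ball meets $Q$ in volume $\gtrsim(\sigma\wedge1)^d$. The Hölder condition then gives
$$0\le q_x(a)-g(x)\lesssim\sigma^\beta+\sigma^{\beta+d}.$$

Write $\int_{Q_\sigma}(\bar g_\sigma-g)$ as a double integral of $g(\xi)-g(x)$. The pairs in $Q_\sigma\times Q_\sigma$ cancel by symmetry. The remaining pairs contribute at most $\sigma^\beta|Q\setminus Q_\sigma|\le2d\sigma^{\beta+1}$. Hence
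$$\int_Q(q_x(a)-g(x))\,dx\le\sigma^\beta+O(\sigma^{\beta+1}+\sigma^{\beta+d+1}).$$
For $g=0$, this integral is at least $\sigma^\beta-2d\sigma^{\beta+1}$. By (4.2),
$$\mathcal U_n(1,1)=\big(1+O(n^{-1/(\beta+d)})\big)\frac1n\int_0^\infty\sigma(a)^\beta e^{-a}\,da.$$
Evaluating the integral gives (1.2). ∎

The range $\beta\le1$ of the UMVU property cannot be enlarged. The proof is in the Appendix.

**Theorem 4.3.** *Let $\beta>1$ and $n,R>0$. If a statistic $T$ with finite variances is UMVU over $\mathcal C^\beta(R)$ for its expectation, then $E_gT$ does not depend on $g$. In particular, $\theta$ has no UMVU estimator unless $w=0$.*

### 4.2 Monotone boundaries

Let $d=1$, and let $\mathcal M(L)$ consist of the non-decreasing $g$ with $g(1)-g(0)\le L$. Define $\hat\theta^{Mon}$ by (4.1) with $\hat g(x)=\min_{X_i\ge x}Y_i$. If $\operatorname{supp}w\subset[0,1)$, it is unbiased with variance (4.2), by [9, Section 3.2].

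**Theorem 4.4.** *Let $L>0$ and let $w$ be continuous with support in $[0,1)$. The minimax risk over $\mathcal M(L)$ and the maximal risk of $\hat\theta^{Mon}$ both equal*
$$\big(\sqrt{\pi L/2}\,\|w\|_4^2+o(1)\big)\,n^{-3/2}.$$

*Proof.* Assume $w\ne0$ and $|w|\le1$. Fix $\eta>0$, and put $\omega=w^2+\eta$ and $\Omega=\int\omega^2$.

*Upper bound.* Let $0<b\le b_0:=\eta\operatorname{dist}(\operatorname{supp}w,1)$ and $\sigma(x)=b/\omega(x)$. Here $P_g(\hat g(x)>y)=\exp(-n\int_x^1(y-g)_+)$. For $x\in\operatorname{supp}w$, restricting the integral to $[x,x+\sigma(x)]$ gives the quantile bound
$$q_x(a)-g(x)\le\frac a{n\sigma(x)}+\int_{[x,1]}\Big(1-\frac{\xi-x}{\sigma(x)}\Big)_+dg(\xi).$$
Multiply by $w^2\le\omega$ and use Fubini's theorem:
$$\int(q_x(a)-g(x))w(x)^2dx\le\frac{a\Omega}{nb}+L\sup_\xi\int_0^\xi\omega(x)\Big(1-\frac{(\xi-x)\omega(x)}b\Big)_+dx.$$
The supremum is at most a constant times $b$. By uniform continuity of $\omega$, it equals $(1+o(1))b/2$ as $b\to0$. Choose $b=b_0\wedge\sqrt{2a\Omega/(nL)}$. Dominated convergence yields
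$$\limsup_nn^{3/2}\sup_g\operatorname{Var}_g\hat\theta^{Mon}\le\int_0^\infty\sqrt{2aL\Omega}\,e^{-a}da=\sqrt{\pi L\Omega/2}.$$
Now let $\eta\downarrow0$.

*Lower bound.* Proposition 4.1, applied at $g(x)=x$, shows that as $\lambda\to\infty$,
$$v_\lambda(\mathcal M_0)\ge\frac1\lambda\int_0^1\!\!\int_0^{1-x}e^{-\lambda y^2/2}\,dy\,dx=\big(\sqrt{\pi/2}+o(1)\big)\lambda^{-3/2}.\tag{4.4}$$
Fix $\lambda$ and a finite $F\subset\mathcal M_0$. Put $G(x)=(L/\Omega)\int_0^x\omega^2$. Choose $0=x_0<\dots<x_M\le1$, with $M$ maximal, so that each rectangle $[x_{i-1},x_i)\times[G(x_{i-1}),G(x_i)]$ has area $\lambda/n$. Then $x_M\to1$, and uniformly in $i$,
$$x_i-x_{i-1}=(1+o(1))\sqrt{\lambda\Omega/(nL)}\big/\omega(x_i).$$

Let $g$ be an affine copy of some $f_i\in F$ in the $i$-th rectangle, and let $g=L$ on $[x_M,1]$. Then $g\in\mathcal M(L)$. In this submodel we may replace $w$ by $w(x_i)$ on the $i$-th interval. Indeed, a weighted count of the points in the rectangles estimates the difference of the two functionals without bias and with variance $o(M\lambda/n^2)=o(n^{-3/2})$. Proposition 3.2 bounds the minimax risk from below by
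$$\frac{\lambda^2}{n^2}\Big(v_\lambda(F)\sum_iw(x_i)^2-o(M)\Big)=\Big(\lambda^{3/2}v_\lambda(F)\sqrt{L/\Omega}\int w^2\omega+o(1)\Big)n^{-3/2}.$$
Take the supremum over $F$ using Lemma 6.2. Then let $\lambda\to\infty$ using (4.4), and finally let $\eta\downarrow0$. ∎

## 5 Discussion

The two notions of efficiency separate at $\beta=1$. Exact unbiasedness costs nothing in first-order minimax risk at any smoothness. A single unbiased estimator that is best at every boundary exists only for $\beta\le1$.

As in [9], our classes restrict only the Hölder seminorm, and the proof of Theorem 4.3 uses steep polynomials. Theorem 3.1 does not depend on this freedom. The hypotheses in its lower bound lie within $2\rho h^\beta$ of one function, whose Taylor polynomial can be subtracted. So (1.1) remains true under the additional constraint $\|g\|\le KR$, for $K=K(\beta,d)$ large enough.

For $\beta>1$ we have no closed form for $c_{\beta,d}$. The estimator attaining it is obtained through weak compactness, so it is not a practical procedure. Sharp adaptation to unknown $\beta$ and $R$, and regression with general one-sided errors, are not treated here.

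## 6 Appendix

### 6.1 Technical results

**Lemma 6.1.** *For $\eta\in(0,1)$ there are $C_\eta\ge1$ and a partition of $Q$ into congruent cubes $J_1,\dots,J_N$ such that every $f\in C^k(Q)$ with $[f]<\infty$ satisfies:*

- (a) $\max_{j\le k}\|D^jf\|\le\eta[f]+C_\eta\|f\|_1$.
- (b) $\|f\|\le\eta[f]+2\max_j\inf_{J_j}|f|$.
- (c) *If $s\ge0$, $\max_j\inf_{J_j}f\le s$ and $\int f\ge-s$, then $\|f\|\le\eta[f]+C_\eta s$.*

*Proof.* On a subcube of side $h$, Taylor's formula and the equivalence of norms on $\mathcal P$ give
$$|D^jf|\lesssim h^{\beta-j}[f]+h^{-j-d}\|f\|_1,\qquad j\le k.$$
Taking $h$ small proves (a). It also follows that $f$ is $(\beta\wedge1)$-Hölder with constant $O([f]+\|f\|_1)$. So for any $\gamma\in(0,1/4]$, there is a partition on whose cells $f$ oscillates by at most $\gamma([f]+\|f\|_1)$. Then
$$\|f\|\le\max_j\inf_{J_j}|f|+\gamma[f]+\gamma\|f\|,$$
which gives (b) if $\gamma\le\eta/2$. Under the assumptions of (c),
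$$\|f\|_1=2\int f_+-\int f\le3s+2\gamma([f]+\|f\|_1).$$
Hence $\|f\|_1\le6s+4\gamma[f]$. Insert this in (a) with $\eta/2$ in place of $\eta$, choose $\gamma$ small, and enlarge $C_\eta$. ∎

**Lemma 6.2.** *Let $\mathcal D$ be a set of measurable boundaries with values in $[a,b]$ that has a smallest element $f_0$. Then the infimum defining $v_n(\mathcal D)$ is attained, and*
$$v_n(\mathcal D)=\sup_{F\subset\mathcal D\text{ finite}}v_n(F)\le(b-a)/n.$$

*Proof.* The estimator $b-n^{-1}\#\{i:Y_i\le b\}$ gives the bound. Let $v$ be the supremum. For $\eta>0$ and finite $F\subset\mathcal D$ containing $f_0$, consider all $T\in L^2(P_{f_0})$ with
$$E_fT=\int f,\qquad E_f\Big[\Big(T-\int f\Big)^2\Big]\le v+\eta\qquad(f\in F).$$
This set is nonempty, convex and bounded. It is closed because each $dP_f/dP_{f_0}$ is bounded, and hence it is weakly compact. These sets have the finite intersection property. A common element is unbiased on $\mathcal D$ with variance at most $v$. ∎

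### 6.2 Proof of Theorem 4.3

A UMVU statistic satisfies $E_g[TU]=0$ for every $g$ and every unbiased estimator $U$ of zero with finite variances. We deduce that $T$ is $P_0$-almost surely constant. By vertical translation, the same then holds under every constant boundary. Any two laws $P_g$, $P_{g'}$ are dominated by one such law, so the theorem follows.

For $\delta\le1\wedge R^{-1}$, transform the data by
$$(x_1,x_2,\dots,x_d,y)\mapsto(x_1/\delta,x_2,\dots,x_d,\delta y).$$
This preserves the intensity. The new boundary is $\tilde g(u)=\delta g(\delta u_1,u_2,\dots,u_d)$, and its restriction to $Q$ lies in $\mathcal C$. Let $Z_\delta$ be the statistic of Lemma 2.2, computed from the transformed points above $Q$, with centre $q(u)=2-u_1^k$ and a small fixed level $t\le1/2$. It uses only original points in $\{x_1\le\delta,\ y\ge0\}$.

Suppose that $E_gZ_\delta\ne0$. Then $|\tilde g-q|\le5t$ on $Q$. On its whole domain, $\tilde g$ differs from an element of $\mathcal P$ by $O(\delta R)$. Equivalence of norms on $\mathcal P$ therefore gives
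$$\tilde g(u)\le2-u_1^k+O(t+\delta R)\,u_1^k\qquad(u_1\ge1).$$
Since $k\ge1$, for $t$ and $\delta$ small enough we obtain
$$E_gZ_\delta\ne0\quad\Longrightarrow\quad g\le0\text{ on }\{x_1\ge4\delta\}.\tag{6.1}$$

Fix $b>0$. Let $H$ be a bounded function of the points in $\{x_1\ge b,\ y\ge0\}$ with $E_0H=0$. For $4\delta\le b$, put
$$U=Z_\delta\,H\,\mathbf 1(Y_i\ge0\text{ for all }i).$$
The three factors are independent under every $P_g$. By (6.1), one of the first two is centred. Thus $U$ is an unbiased estimator of zero.

The polynomial $g^\delta(x)=\delta^{-1}(2-(x_1/\delta)^k)$ belongs to $\mathcal C^\beta(R)$. Conditioning on the indicator in $U$, the identity $E_{g^\delta}[TU]=0$ becomes
$$E_0[TH\xi_\delta]=0,\qquad\xi_\delta=Z_\delta\,\frac{dP_{g^\delta\vee0}}{dP_0}.$$
Here $E_0\xi_\delta=1$ by Lemma 2.2. Since $\int(g^\delta\vee0)\le4$, the same lemma and (2.1) bound $E_0[\xi_\delta^2]$ uniformly in $\delta$.

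The variable $\xi_\delta$ is measurable with respect to the $\sigma$-field $\mathcal F_\delta$ of the points with $x_1\le2\delta$. By reverse martingale convergence and Kolmogorov's zero-one law, $E_0[TH\mid\mathcal F_\delta]\to E_0[TH]$ in $L^2$ as $\delta\downarrow0$. Hence $E_0[TH]=0$. As $b$ varies, such $H$ are dense among the centred elements of $L^2(P_0)$. So $T$ is $P_0$-almost surely constant. ∎
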